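\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sumstar}{\sideset{}{^\star}\sum}

\begin{document}

\title[Analytic twists of $\rm GL_3\times GL_2$ forms]{A short proof of the Lin--Sun bound for analytic twists of $\rm GL_3\times GL_2$ automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ and $f$ be Hecke cusp forms for $\rm SL_3(\mathbb Z)$ and $\rm SL_2(\mathbb Z)$. We give a short proof that
\[
\sum_{r,n\geq1}\lambda_\pi(n,r)\lambda_f(n)\,e\big(t\varphi(r^2n/N)\big)V(r^2n/N)\ll t^{3/5}N^{3/4+\varepsilon}
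\]
for $N\leq t^{16/5}$, whenever the second derivative of $\varphi(x^2)$ does not vanish. This contains the main theorem of Lin and Sun. After Voronoi summation, all ranges of the variables are handled together by the spacing of Farey fractions and one lemma on oscillatory integrals.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a cusp form on ${\rm GL}_m$ with Hecke eigenvalues $\lambda_F(n)$. One way to measure the oscillation of these eigenvalues is to test them against a smooth phase, that is, to estimate
\begin{equation}\label{general}
\sum_{n\geq1}\lambda_F(n)\,e\big(t\varphi(n/N)\big)V(n/N),
\end{equation}
where $e(x)=e^{2\pi ix}$, $t$ is large and $V$ is a smooth cutoff. For a logarithmic phase, saving a power of $N$ near $N=t^{m/2}$ gives subconvexity for $L(1/2+it,F)$. We recall some cases in which such a saving is known.

$\bullet$ On $\rm GL_2$, Jutila \cite{Jut} obtained the bound $t^{1/3}N^{1/2+\varepsilon}$ for $t^{2/3}\ll N\ll t^{4/3}$.

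$\bullet$ On $\rm GL_3$, Munshi \cite{Mun1} treated the logarithmic phase by the circle method. Aggarwal \cite{Agg} simplified that argument and reached $t^{3/10}N^{3/4+\varepsilon}$.

$\bullet$ On $\rm GL_3\times GL_2$, the first saving for the logarithmic phase is again due to Munshi \cite{Mun2}. Lin and Sun \cite{LS} improved it and allowed other phases; their result is recalled in \eqref{LS} below. Huang \cite{Hua} made the resulting subconvexity bound uniform in the $\rm GL_2$ spectral parameter.

Our purpose is to give a short proof of the theorem of Lin and Sun. Throughout, $\pi$ is a Hecke--Maass cusp form for $\rm SL_3(\mathbb Z)$, $f$ is a holomorphic or Maass Hecke cusp form for $\rm SL_2(\mathbb Z)$, and $\lambda_\pi(n,r)$, $\lambda_f(n)$ are their normalized coefficients. For $t\geq1$ put
\[
\mathscr S(N)=\sum_{r,n\geq1}\lambda_\pi(n,r)\lambda_f(n)\,e\left(t\varphi\Big(\frac{r^2n}N\Big)\right)V\Big(\frac{r^2n}N\Big).
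\]
Here $\varphi$ is a fixed smooth real function on $(0,\infty)$, and $V\in\mathcal C_c^\infty(1,2)$ satisfies
\begin{equation}\label{V}
\mathrm{Var}(V)\ll1,\qquad V^{(j)}(x)\ll_j\triangle^j\quad(j\geq0),
\end{equation}
where $\mathrm{Var}$ denotes the total variation.

\begin{theorem}\label{main}
Suppose that $\phi(x):=\varphi(x^2)$ satisfies $\phi''(x)\neq0$ on $[1,\sqrt2]$, and that $\triangle\ll t^{1-\varepsilon}$. Then for $1\leq N\leq t^{16/5}$ we have
\[
\mathscr S(N)\ll_{\pi,f,\varphi,\varepsilon}t^{3/5}N^{3/4+\varepsilon}.
\]
\end{theorem}

\begin{remark}
For $c\neq0$, the hypothesis holds for $\varphi(x)=c\log x$ and for $\varphi(x)=cx^\beta$ with $\beta\neq0,1/2$. Theorem 1.1 of \cite{LS} concerns these phases with $0<\beta\leq1/3$ and $\triangle\ll t^{1/2-\varepsilon}$. It states that
\begin{equation}\label{LS}
\mathscr S(N)\ll t^{3/5}N^{3/4+\varepsilon}+t^{-9/10}N^{5/4+\varepsilon}+t^{-9\gamma/14}N^{1+\varepsilon}
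\end{equation}
for $0<\gamma<4/5$ and $\max\{t^{8/5+2\gamma},t^{12/5+\varepsilon}\}<N<t^{16/5}$. Theorem \ref{main} therefore contains it, and shows that the last two terms may be dropped.
\end{remark}

The same bound holds without the smooth weight.

\begin{corollary}\label{sharp}
For $\varphi$ and $N$ as in Theorem \ref{main},
\[
\sum_{N\leq r^2n\leq2N}\lambda_\pi(n,r)\lambda_f(n)\,e\big(t\varphi(r^2n/N)\big)\ll_{\pi,f,\varphi,\varepsilon}t^{3/5}N^{3/4+\varepsilon}.
\]
\end{corollary}

We also recover the subconvexity bound of \cite{LS}.

\begin{corollary}\label{subconvex}
For $t\geq1$, $L(1/2+it,\pi\otimes f)\ll_{\pi,f,\varepsilon}t^{27/20+\varepsilon}$.
\end{corollary}

In the $\rm GL_2$ spectral aspect, Han \cite{Han} has recently lowered $27/20$ to $9/7$ by a longer argument with an additional bilinear estimate, and expects the same exponent in the $t$-aspect. We do not pursue that improvement.

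\begin{remark}
(1) The overall plan (delta method, two Voronoi formulas, Cauchy--Schwarz, Poisson summation) is Munshi's \cite{Mun2}. The size of the moduli, and the ranges in which we use the second and third derivative tests, are those of \cite{LS}. The compactly supported delta symbol is a variant of Leung's form \cite[Lemma 3.1]{Leu} of the Duke--Friedlander--Iwaniec identity \cite{DFI}. The idea of rescaling the delta symbol with $r$, so that the sum over $r$ completes the character sum (Lemma \ref{char}), is Han's \cite{Han}. Keeping a small shift inside the $\rm GL_3$ phase, and the $L^2$-bound \eqref{L2}, come from \cite[Lemma 1]{Mun2}. Writing the $\rm GL_3$ kernel in oscillatory form even for small arguments is a device found in \cite{DLY}. Whatever we use of these ideas is proved below.

(2) The proof is short for three reasons. First, we never take the Fourier transform of the weight in the delta symbol, and we do not evaluate the two Voronoi transforms separately. Every range of the variables then leads to the same one-dimensional integral \eqref{I}. Second, we use only upper bounds for the derivatives of its stationary value, together with one monotonicity property. This makes expansions of the stationary point unnecessary and allows general $\varphi$. Third, we sum the resulting monotone majorant over Farey fractions, as in the proof of the large sieve, instead of counting solutions of congruences.

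As a result, stationary phase is used once, against four times in \cite{LS}. No separate argument is needed for short dual sums, and the moduli are never factored. We use neither two-dimensional derivative tests nor the bounds of Weil, Wilton and Kim--Sarnak.
\end{remark}

Section \ref{outline} sketches the argument and Section \ref{review} lists the facts about automorphic forms that we quote. Theorem \ref{main} is proved in Section \ref{proof}, subject to two lemmas established in Section \ref{lemmas}. The corollaries are deduced in Section \ref{cors}.

\medskip
\noindent{\bf Notation.}
The constants $\varepsilon>0$ (small) and $A>0$ (large) may change from line to line. Implied constants may depend on them, on $\pi,f,\varphi$, and on the constants in \eqref{V}. A function has \emph{bounded derivatives} if each of its partial derivatives, including the one of order zero, is $O(1)$ with a constant depending on the order. We write $q\sim C$ for $C\leq q<2C$. A star restricts a sum to reduced residue classes, and $\bar a$ is the inverse of $a$ to the relevant modulus.

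\section{Outline of the proof}\label{outline}

This section is only a guide and is not used later. Write $N=Q^2K$, and separate $\lambda_\pi$ from $\lambda_f$ by a delta symbol with moduli $q\leq Q$. After Voronoi summation, the typical part of $\mathscr S(N)$ is
\[
N^{1/4}\Big(\frac K{N_1}\Big)^{1/2}\sum_{n\asymp N_1}\lambda_\pi(1,n)\sum_{q\asymp Q}\ \sum_{\substack{m\asymp M\\(m,q)=1}}\frac{\lambda_f(m)}{m^{1/4}}\,e\Big(\frac{n\bar m}q\Big)I_{m,q}\big((n/N_1)^{1/3}\big),
\]
where $N_1=QK^2$ and $M=t^2/K$. The function $I_{m,q}$ has size $t^{-1/2}$ and a phase of size $K$.

We apply Cauchy--Schwarz and Poisson summation in $n$. Two pairs $(m,q)$ and $(m',q')$ then interact through the frequencies
\[
\theta\in N_1\big(\bar m/q-\bar m'/q'+\mathbb Z\big).
\]
Their normalized correlation is at most $E(|\theta|)$, where $E$ is a decreasing function whose integral is $O(K^{1/2})$ if $K\leq t^{4/5}$. For fixed $(m,q)$, the frequencies are $N_1/Q^2$-spaced and each occurs about $M/Q$ times. This gives
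\[
|\mathscr S(N)|^2\ll N\big(N_1+QMK^{1/2}\big)=NQ\big(K^2+t^2K^{-1/2}\big),
\]
and $K=t^{4/5}$ yields the theorem. The same calculation applies to all the other parts of the sum.

\section{A review of automorphic forms}\label{review}

In this section $g\in\mathcal C_c^\infty(0,\infty)$, $r$ and $s$ are positive integers, and $(a,s)=1$.

\subsection{Cusp forms for $\rm GL_2$}
The Rankin--Selberg estimate is
\begin{equation}\label{RS2}
\sum_{n\leq X}|\lambda_f(n)|^2=c_fX+O(X^{3/5+\varepsilon}).
\end{equation}
Its error term is needed only for Corollary \ref{sharp}. We use the following Voronoi formula \cite[Theorem A.4]{KMV}.

\begin{lemma}\label{vor2}
We have
\[
\sum_{m\geq1}\lambda_f(m)e\Big(-\frac{am}s\Big)g(m)=\frac1s\sum_{\sigma=\pm}\sum_{m\geq1}\lambda_f(m)e\Big(\frac{\sigma\bar am}s\Big)\int_0^\infty g(y)J_f^\sigma\Big(\frac{my}{s^2}\Big)\dd y.
\]
If $f$ is holomorphic of weight $\kappa$, then $J_f^+(x)=2\pi i^\kappa J_{\kappa-1}(4\pi\sqrt x)$ and $J_f^-=0$. If $f$ has Laplace eigenvalue $1/4+\mu^2$, then $J_f^+(x)$ and $J_f^-(x)$ are constant multiples of $(J_{2i\mu}-J_{-2i\mu})(4\pi\sqrt x)$ and $K_{2i\mu}(4\pi\sqrt x)$.
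\end{lemma}

By the classical asymptotics of Bessel functions \cite[Chapter VII]{Wat}, for $x\geq1$ we can write
\begin{equation}\label{ker2}
J_f^\sigma(x)=\sum_\pm e(\pm2\sqrt x)W_f^{\sigma,\pm}(x),\qquad x^j\frac{\mathrm d^j}{\mathrm dx^j}W_f^{\sigma,\pm}(x)\ll_jx^{-1/4}.
\end{equation}
For the $K$-Bessel kernel this holds because all its derivatives decay exponentially.

\subsection{Cusp forms for $\rm GL_3$}
We have $|\lambda_\pi(n,r)|=|\lambda_\pi(r,n)|$, and Rankin--Selberg theory (see \cite{Gol}) gives
\begin{equation}\label{RS3}
\sum_{r^2n\leq X}|\lambda_\pi(r,n)|^2\ll X.
\end{equation}
The Langlands parameters $\mu_1,\mu_2,\mu_3$ satisfy $|\Re\mu_j|<1/2$ by \cite{JS}. Put
\[
J_\pi^\pm(x)=\frac1{2\pi i}\int_{\mathcal C}\big(G_0(z)\mp iG_1(z)\big)x^{-z}\dd z,\qquad
G_k(z)=\frac{\pi^{3/2-3z}}2\prod_{j=1}^3\frac{\Gamma\big(\frac{z+\mu_j+k}2\big)}{\Gamma\big(\frac{1-z-\mu_j+k}2\big)}.
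\]
The contour $\mathcal C$ follows $\Re z=1/2$ until $|\Im z|$ exceeds every $|\Im\mu_j|$, and then moves over to any fixed vertical line in $\Re z\leq0$. The Voronoi formula of Miller and Schmid \cite[Theorem 1.18]{MS} takes the following form (see \cite[\S3]{Lin}).

\begin{lemma}\label{vor3}
With $S(\cdot,\cdot\,;\cdot)$ the Kloosterman sum, we have
\[
\sum_{n\geq1}\lambda_\pi(n,r)e\Big(\frac{an}s\Big)g(n)=\frac1{s^2r}\sum_\pm\sum_{d\mid rs}\sum_{n\geq1}d\lambda_\pi(d,n)S\Big(r\bar a,\pm n;\frac{rs}d\Big)\int_0^\infty g(z)J_\pi^\pm\Big(\frac{d^2nz}{s^3r}\Big)\dd z.
\]
\end{lemma}

By \cite[Theorem 14.1]{Qi} (see again \cite[\S3]{Lin}), there are constants $c_i^\pm$ such that, for every $k$ and $x\geq1$,
\[
J_\pi^\pm(x)=e(\pm3x^{1/3})\sum_{i=1}^kc_i^\pm x^{-i/3}+R_k(x),\qquad R_k(x)\ll_kx^{-k/3}.
\]
It follows that, for all $x>0$,
\begin{equation}\label{ker3}
J_\pi^\pm(x)=e(\pm3x^{1/3})W_\pi^\pm(x),\qquad x^j\frac{\mathrm d^j}{\mathrm dx^j}W_\pi^\pm(x)\ll_j\Big(\frac{1+x^{1/3}}x\Big)^{1/2}.
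\end{equation}
Indeed, placing the tails of $\mathcal C$ on $\Re z=-j$ and using Stirling's formula shows that the $j$-th derivative of $J_\pi^\pm$ is $O(1+x^{-1/2-j})$. This gives \eqref{ker3} for $x\leq1$. It also shows that $R_k$ has bounded derivatives on $[1,\infty)$. The Landau--Kolmogorov inequality $\|R^{(j)}\|_\infty^2\ll_j\|R\|_\infty\|R^{(2j)}\|_\infty$ on $[x,\infty)$ then gives $R_k^{(j)}(x)\ll x^{-k/6}$. Taking $k$ large proves \eqref{ker3} for $x\geq1$.

\section{Proof of the main theorem}\label{proof}

By Cauchy--Schwarz, \eqref{RS2} and \eqref{RS3}, for any numbers $c_r$ we have
\begin{equation}\label{trivial}
\sum_{r^2n\leq4N}|c_r\lambda_\pi(n,r)\lambda_f(n)|\ll N\Big(\sum_{r\geq1}\frac{|c_r|^2}{r^2}\Big)^{1/2}.
\end{equation}
In particular $\mathscr S(N)\ll N$, so we may assume that $t$ is large and $t^{12/5}\leq N\leq t^{16/5}$. Set
\begin{equation}\label{Q}
K_0=t^{4/5},\qquad Q=(N/K_0)^{1/2},\qquad\text{so that}\qquad K_0\leq Q\leq K_0^{3/2}.
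\end{equation}

We first remove $V$. Fix a closed interval $\mathcal I\subset[1/2,2]$ on which $\phi''\neq0$ and whose interior contains $[1,\sqrt2]$. Fix a smooth function $U$ supported in $\mathcal I$ and equal to $1$ on $[1,\sqrt2]$. Let $\widehat V_1$ be the Fourier transform of $V_1(x)=V(x^2)\mathbf 1_{x>0}$. Then
\[
V(x^2)=U(x)\int_{\mathbb R}\widehat V_1(u)e(ux)\dd u\qquad(x>0).
\]
By \eqref{V} we have $\widehat V_1(u)\ll(1+|u|)^{-1}$ and $\widehat V_1(u)\ll_j((1+\triangle)/|u|)^j$. Hence the integral of $|\widehat V_1|$ is $O(\log t)$ over $|u|\leq t$ and $O(t^{-A})$ over $|u|>t$. It therefore suffices to prove, uniformly for $|u|\leq t$, that
\begin{equation}\label{goal}
\mathscr S:=\sum_{r,n\geq1}\lambda_\pi(n,r)\lambda_f(n)\,w\Big(\frac{r^2n}N\Big)\ll t^{3/5+\varepsilon}N^{3/4},
\end{equation}
where $w(x^2)=U(x)e(t\phi(x)+ux)$ for $x>0$.

\subsection{Applying the delta method}
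Let $h(x,y)=(x^2-y^2)\omega(x)\omega(y)$. Here $\omega$ is a fixed even smooth function supported in $[-1,1]$, chosen so that $\int_0^\infty h(x,0)\dd x=1$. For $P>0$ and $k\in\mathbb Z$ we have
\begin{equation}\label{delta}
\frac1P\sum_{c\geq1}\frac1c\sum_{a\bmod c}e\Big(\frac{ak}c\Big)h\Big(\frac cP,\frac k{cP}\Big)=Z(P)\mathbf 1_{k=0},\qquad Z(P):=\frac1P\sum_{c\geq1}h\Big(\frac cP,0\Big).
\end{equation}
Indeed, the sum over $a$ detects $c\mid k$, and for $k\neq0$ the terms $c$ and $|k|/c$ cancel. As a Riemann sum, $Z(P)=1+O(\min\{1,1/P\})$. By \eqref{trivial}, inserting the factor $Z(Q/r)$ into $\mathscr S$ changes it by $O(NQ^{-1/2})=O(t^{1/5}N^{3/4})$, which is acceptable.

Having done so, replace $n$ by a new variable $m$ in $\lambda_f$ and $w$, and detect $m=n$ by \eqref{delta} with $P=Q/r$. Reduce $a/c$ to lowest terms, call its denominator $s$, and write $c=\ell s$ and $q=rs$. This gives
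\begin{equation}\label{separated}
\mathscr S=\sum_{\ell q\leq Q}\ \sum_{rs=q}r^2\sumstar_{a\bmod s}\ \sum_{m,n\geq1}\lambda_f(m)\lambda_\pi(n,r)e\Big(\frac{a(n-m)}s\Big)H(r^2m,r^2n)+O(t^{1/5}N^{3/4}),
\end{equation}
where
\[
H(y,z)=H_{\ell,q}(y,z)=\frac1{\ell qQ}\,w\Big(\frac yN\Big)h\Big(\frac{\ell q}Q,\frac{z-y}{\ell qQ}\Big).
\]
On the support of $H$ we have $N/4\leq y\leq4N$ and $|z-y|\leq Q^2=N/K_0$.

\subsection{Dualizing the sums}
Apply Lemma \ref{vor2} to $m$ and Lemma \ref{vor3} to $n$, and rescale both integrals by $r^2$. The factors in front combine to $r^2\cdot s^{-1}\cdot(s^2r)^{-1}\cdot r^{-4}=q^{-3}$. The sum in \eqref{separated} thus equals
\begin{equation}\label{dual}
\sum_{\sigma,\pm}\ \sum_{\ell q\leq Q}\frac1{q^3}\sum_{d\mid q}\ \sum_{m,n\geq1}d\lambda_\pi(d,n)\lambda_f(m)\,\mathfrak C(\sigma m,\pm n;d,q)\,\mathcal W,
\end{equation}
where
\begin{align*}
\mathfrak C(m,n;d,q)&=\sum_{rs=q}\ \sumstar_{a\bmod s}e\Big(\frac{\bar am}s\Big)S\Big(r\bar a,n;\frac qd\Big),\\
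\mathcal W&=\iint H(y,z)J_f^\sigma\Big(\frac{my}{q^2}\Big)J_\pi^\pm\Big(\frac{d^2nz}{q^3}\Big)\dd y\dd z.
\end{align*}
The character sum is evaluated in Section \ref{lemmas}.

\begin{lemma}\label{char}
The sum $\mathfrak C(m,n;d,q)$ vanishes unless $d=(m,q)$. In that case it equals $q\,e(-n\alpha_{m,q})$, where
\[
\alpha_{m,q}=\frac{\overline{m/d}}{q/d}\in\mathbb Q/\mathbb Z.
\]
\end{lemma}

In $\mathcal W$ we substitute $y=Nx^2$ and $z=N(x^2+\eta)$, with $\eta=\ell qQv/N$. Then $|v|\leq1$, $|\eta|\leq1/K_0$, and
\[
\mathcal W=2N\iint xU(x)h\Big(\frac{\ell q}Q,v\Big)e\big(t\phi(x)+ux\big)J_f^\sigma\Big(\frac{mNx^2}{q^2}\Big)J_\pi^\pm\Big(\frac{d^2nN(x^2+\eta)}{q^3}\Big)\dd x\dd v.
\]
Split the $q$-sum into dyadic ranges $q\sim C$. Using a smooth partition of unity, localize $d^2n=N_1\xi^3$ to $1\leq\xi\leq2$, where $N_1\gg1$ runs over powers of $2$. Put
\begin{equation}\label{K}
K=1+(NN_1)^{1/3}/C,\qquad T=t+K.
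\end{equation}
The argument of $J_f^\sigma$ has size $mN/C^2\geq K_0$, and that of $J_\pi^\pm$ has size $NN_1/C^3$. The amplitudes in \eqref{ker2} and \eqref{ker3} are therefore of size at most $(C^2/(mN))^{1/4}$ and $(KC^3/(NN_1))^{1/2}$. Hence the localized $q^{-2}\mathcal W$ is a sum of two terms of the form
\[
N^{1/4}(K/N_1)^{1/2}m^{-1/4}\int_{-1}^1I_{m,q}(\xi)\dd v,
\]
where $I_{m,q}$ is the integral
\begin{equation}\label{I}
I(\xi)=\int_{\mathbb R}g(x,\xi)\,e\big(t\phi(x)+Dx+B\xi(x^2+\eta)^{1/3}\big)\dd x
\end{equation}
with
\[
D=u\pm\frac{2\sqrt{mN}}q,\qquad B=\pm\frac{3(NN_1)^{1/3}}q.
\]
The two signs are independent, and $1+|B|\asymp K$. The weight $g$ depends on $d$ and $n$ only through $\xi$. As a function of $(x,\xi,v)$ it is supported in $\mathcal I\times[1,2]\times[-1,1]$ and has bounded derivatives, uniformly in all the other parameters.

We truncate the dual sums with Lemma \ref{tests}(1). Let
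\begin{equation}\label{M}
M=A_0C^2T^2/N,
\end{equation}
where $A_0$ is a large constant. If $m>M$, the $x$-derivative of the phase has size $\sqrt{mN}/C\geq\max\{\sqrt m,T\}$, so the $x$-integral is $O((mT)^{-A})$. If $K>t^\varepsilon N/(\ell CQ)$, then $|B|\asymp K$ and the $v$-derivative of the phase has size $K\ell CQ/N>t^\varepsilon$, so the $v$-integral is $O(T^{-A})$. In both cases the higher derivatives of the phase are of no larger order than the first. Since $d^2n\leq8C^3K^3/N$, these bounds show that \eqref{dual} converges absolutely and that the two ranges contribute $O(t^{-A})$.

For each $\ell$ there remain $O(\log^2t)$ pairs $(C,N_1)$, and they satisfy
\begin{equation}\label{ranges}
C\leq Q/\ell,\qquad CK\leq t^\varepsilon QK_0/\ell.
\end{equation}
Fix $\ell,C,N_1,v$ and all signs, and put
\[
\mathscr T=N^{1/4}\Big(\frac K{N_1}\Big)^{1/2}\sum_{d,n\geq1}d\lambda_\pi(d,n)\sum_{\substack{q\sim C,\ m\leq M\\(m,q)=d}}\frac{\lambda_f(m)}{m^{1/4}}\,e(\pm n\alpha_{m,q})\,I_{m,q}\big((d^2n/N_1)^{1/3}\big).
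\]
Then \eqref{goal} will follow from
\begin{equation}\label{Tgoal}
\mathscr T\ll\ell^{-2}t^{3/5+\varepsilon}N^{3/4}.
\end{equation}

\subsection{Applying Cauchy--Schwarz and Poisson summation}
By \eqref{RS3},
\[
|\mathscr T|^2\ll N^{1/2}K\sum_{d\geq1}d^2\sum_{n\geq1}\Bigg|\sum_{\substack{q\sim C,\ m\leq M\\(m,q)=d}}\frac{\lambda_f(m)}{m^{1/4}}\,e(\pm n\alpha_{m,q})\,I_{m,q}\big((d^2n/N_1)^{1/3}\big)\Bigg|^2.
\]
For two integrals $I_1,I_2$ of the form \eqref{I}, define
\[
\mathfrak I(\theta;I_1,I_2)=\int_1^2I_1(\xi)\overline{I_2(\xi)}\,e(\theta\xi^3)\,3\xi^2\dd\xi.
\]
For real $\alpha$, Poisson summation gives
\[
\sum_{n\geq1}e(n\alpha)\,(I_1\overline{I_2})\big((d^2n/N_1)^{1/3}\big)=\frac{N_1}{d^2}\sum_{\nu\in\alpha+\mathbb Z}\mathfrak I\Big(\frac{N_1\nu}{d^2};I_1,I_2\Big).
\]
We open the square and apply this formula. Then we use $2|bb'|\leq|b|^2+|b'|^2$ on the coefficients $\lambda_f(m)m^{-1/4}$, together with the symmetry between the two pairs. The result is
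\begin{equation}\label{rows}
|\mathscr T|^2\ll N^{1/2}KN_1\sum_{q\sim C}\sum_{m\leq M}\frac{|\lambda_f(m)|^2}{m^{1/2}}\,\mathbf\Omega(m,q)\ll C^2KN_1T\max_{m,q}\mathbf\Omega(m,q),
\end{equation}
where, with $d=(m,q)$,
\[
\mathbf\Omega(m,q)=\sum_{\substack{q'\sim C,\ m'\leq M\\(m',q')=d}}\ \sum_{\nu\in\alpha_{m,q}-\alpha_{m',q'}+\mathbb Z}\Big|\mathfrak I\Big(\pm\frac{N_1\nu}{d^2};I_{m,q},I_{m',q'}\Big)\Big|.
\]
The last step of \eqref{rows} uses \eqref{RS2} and $(MN)^{1/2}\asymp CT$.

The only arithmetic fact we need about $\mathbf\Omega(m,q)$ is immediate from the definition of $\alpha_{m',q'}$:
\begin{equation}\label{fibre}
\text{for given $d$, the class $\alpha_{m',q'}$ determines $q'$ and $m'\bmod q'$.}
\end{equation}
The analytic input is the next lemma, also proved in Section \ref{lemmas}.

\begin{lemma}\label{int}
Let $t$ be large, $K\geq1$ and $T=t+K$. For $i=1,2$, let $I_i$ be given by \eqref{I}, with a weight $g_i$ supported in $\mathcal I\times[1,2]$ and having bounded derivatives, and with real parameters satisfying
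\[
D_i\ll T,\qquad1+|B_i|\asymp K,\qquad|\eta_i|\leq1/8.
\]

{\rm(1)} There is a non-increasing function $E\geq0$ on $[0,\infty)$, the same for all such $I_1,I_2$, for which
\[
T\,\mathfrak I(\theta;I_1,I_2)\ll E(|\theta|),\qquad\int_0^\infty E(\theta)\dd\theta\ll K^{1/2}+\frac{K^3}{T^2}.
\]

{\rm(2)} If $B_1=B_2$ and $\eta_1=\eta_2$, then
\[
T\,\mathfrak I(0;I_1,I_2)\ll\Big(1+\frac{K|D_1-D_2|}T\Big)^{-1}+\frac{K^2}{T^2}.
\]
\end{lemma}

Write $\mathbf\Omega(m,q)=\mathbf\Omega_0+\mathbf\Omega_{\neq0}$, according as $\nu=0$ or $\nu\neq0$.

\subsection{The zero frequency}
If $\nu=0$, then \eqref{fibre} gives $q'=q$ and $m'=m+jq$ with $|j|\leq M/C$. The two integrals therefore have the same $B$ and $\eta$, while
\[
|D_1-D_2|=\frac{2\sqrt N\,|j|}{\sqrt m+\sqrt{m'}}\geq|j|\sqrt{N/M}\asymp\frac{|j|CT}M.
\]
By Lemma \ref{int}(2) and \eqref{M},
\begin{equation}\label{zero}
T\,\mathbf\Omega_0\ll1+\frac MC\Big(\frac{\log t}K+\frac{K^2}{T^2}\Big)\ll t^\varepsilon\Big(1+\frac{Ct^2}{NK}+\frac{CK^2}N\Big).
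\end{equation}

\subsection{The non-zero frequencies}
Distinct rational numbers with denominators at most $2C/d$ differ by at least $d^2/(4C^2)$. Hence the values taken by $N_1\nu/d^2$ in $\mathbf\Omega(m,q)$, which include $0$, are at least $\delta=N_1/(4C^2)$ apart. By \eqref{fibre}, each value arises from at most $1+M/C$ pairs $(m',q')$. Since $E$ is non-increasing, Lemma \ref{int}(1) gives
\[
T\,\mathbf\Omega_{\neq0}\ll\Big(1+\frac MC\Big)\sum_{j\geq1}E(j\delta)\ll\Big(1+\frac MC\Big)\frac{C^2}{N_1}\Big(K^{1/2}+\frac{K^3}{T^2}\Big).
\]
Inserting \eqref{M} and $T^2\asymp t^2+K^2$, we obtain
\begin{equation}\label{nonzero}
N_1T\,\mathbf\Omega_{\neq0}\ll C^2\Big(K^{1/2}+\frac{K^3}{t^2}\Big)+\frac{C^3}N\big(t^2K^{1/2}+K^3\big).
\end{equation}

\subsection{Completion of the proof}
By \eqref{K} we have $N_1\leq C^3K^3/N$. Thus \eqref{rows}, \eqref{zero} and \eqref{nonzero} yield
\[
|\mathscr T|^2\ll t^\varepsilon\Big(\frac{C^5K^4}N+\frac{C^5K^{3/2}t^2}N+C^4K^{3/2}+\frac{C^4K^4}{t^2}+\frac{C^6K^3t^2}{N^2}+\frac{C^6K^6}{N^2}\Big).
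\]
Every monomial $C^iK^j$ here has $i\geq j$ and $i\geq4$, so \eqref{ranges} gives
\[
C^iK^j=C^{i-j}(CK)^j\ll t^\varepsilon\ell^{-4}Q^iK_0^j.
\]
Since $N=Q^2K_0$ and $t^2=K_0^{5/2}$, it follows that
\[
|\mathscr T|^2\ll t^\varepsilon\ell^{-4}\big(Q^3K_0^3+Q^4K_0^{3/2}+Q^2K_0^4\big).
\]
By \eqref{Q}, the largest of these terms is $Q^3K_0^3=t^{6/5}N^{3/2}$. This proves \eqref{Tgoal}, and with it Theorem \ref{main}. \qed

\section{Proofs of Lemma \ref{char} and Lemma \ref{int}}\label{lemmas}

\subsection{Proof of Lemma \ref{char}}
As $r$, $s$ and $a$ vary, $k=r\bar a$ runs once through all residue classes modulo $q$. Opening the Kloosterman sum, we get
\[
\mathfrak C(m,n;d,q)=\sumstar_{b\bmod q/d}e\Big(\frac{n\bar b}{q/d}\Big)\sum_{k\bmod q}e\Big(\frac{k(m+db)}q\Big).
\]
The inner sum is $q$ if $m+db\equiv0\pmod q$, and $0$ otherwise. This congruence has a solution $b$ coprime to $q/d$ exactly when $(m,q)=d$, and the solution is then $b\equiv-m/d\pmod{q/d}$. \qed

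\subsection{Proof of Lemma \ref{int}}
Let $\epsilon_0>0$ be a small constant, and let $A_1$ be a constant that is large in terms of $\epsilon_0$. Put $\theta_j=A_1T(K/T)^j$ for $j=1,2,3$, and define
\[
E(\theta)=\begin{cases}
1,&0\leq\theta\leq\theta_3,\\
(1+\theta)^{-1/3},&\theta_3<\theta\leq\theta_2,\\
(1+\theta)^{-1/2},&\theta_2<\theta\leq\theta_1,\\
(1+\theta)^{-2},&\theta>\theta_1.
\end{cases}
\]
This function is non-increasing. Since $\theta_2^{2/3}=\theta_3^{1/3}(\theta_1^{1/2})^{2/3}$, its integral is
\[
\ll\theta_3+\theta_2^{2/3}+\theta_1^{1/2}\ll\theta_3+\theta_1^{1/2}\ll K^3/T^2+K^{1/2}.
\]
It remains to bound $\mathfrak I(\theta)=\mathfrak I(\theta;I_1,I_2)$. Write $p(x)=(x^2+\eta)^{1/3}$, so that $p'\asymp1$ near $\mathcal I$. We drop the index $i$ when discussing a single integral.

\medskip
\textit{Case 1: $K>\epsilon_0t$.} Here $|B|\asymp K\asymp T$. Expanding the square and integrating by parts twice in $\xi$, we find
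\begin{equation}\label{L2}
\int_1^2|I(\xi)|^2\dd\xi\ll\iint_{\mathcal I^2}\frac{\mathrm dx_1\dd x_2}{(1+K|p(x_1)-p(x_2)|)^2}\ll\frac1T.
\end{equation}
Hence $\mathfrak I(\theta)\ll1/T$ for all $\theta$. This proves (2), and it proves (1) for $|\theta|\leq\theta_3$. If $|\theta|>\theta_3$, then $|\theta|$ exceeds a large multiple of $K$. Insert \eqref{I} into $\mathfrak I(\theta)$ and integrate over $\xi$ first. The phase is $\theta\xi^3$ plus a linear function of slope $O(K)$. Lemma \ref{tests}(1) gives $\mathfrak I(\theta)\ll|\theta|^{-3}\ll T^{-1}|\theta|^{-2}$, which completes (1).

\medskip
\textit{Case 2: $K\leq\epsilon_0t$.} Here $T\asymp t$. Only the values of $\phi$ and $p$ on $\mathcal I$ matter. By smoothly changing $\phi''$ and $p'$ into constants of the same sign away from $\mathcal I$, we may assume that $\phi$ and $p$ are defined on $\mathbb R$, that $|\phi''|\asymp1$ and $p'\asymp1$ everywhere, and that $\phi''$ and $p'$ have bounded derivatives.

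The phase in \eqref{I} is $tF(x)$, where
\[
F(x)=\phi(x)+ax+bp(x),\qquad a=D/t\ll1,\qquad b=B\xi/t\ll\epsilon_0.
\]
If $\epsilon_0$ is small enough, then $|F''|\asymp1$ on $\mathbb R$. So $F$ has a unique critical point $x_0=x_0(a,b)\ll1$. By implicit differentiation, $x_0$ and the critical value $\Psi(a,b)=F(x_0)$ have bounded derivatives in $(a,b)$, and
\begin{equation}\label{mixed}
\frac{\partial\Psi}{\partial b}=p(x_0),\qquad\Big|\frac{\partial^2\Psi}{\partial a\,\partial b}\Big|=\frac{p'(x_0)}{|F''(x_0)|}\asymp1.
\end{equation}
Now make the change of variable
\[
y=(x-x_0)\Big|\int_0^1(1-\tau)F''\big(x_0+\tau(x-x_0)\big)\dd\tau\Big|^{1/2}.
\]
Taylor's formula gives $F(x)=\Psi\pm y^2$, and so $\mathrm dy/\mathrm dx=|F'(x)|/(2|y|)\asymp1$. Therefore
\[
I(\xi)=e(t\Psi)\int_{\mathbb R}\widetilde g(y,\xi)e(\pm ty^2)\dd y,
\]
where $\widetilde g$ has bounded support and bounded derivatives. Applying Lemma \ref{tests}(2) with $j=2$ to each $\xi$-derivative of the last integral, we obtain
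\begin{equation}\label{stationary}
I(\xi)=t^{-1/2}G(\xi)e(\psi(\xi)),\qquad\psi(\xi)=t\,\Psi(D/t,B\xi/t),
\end{equation}
where $G$ is supported in $[1,2]$ and has bounded derivatives. By the chain rule,
\begin{equation}\label{psi}
\psi^{(j)}(\xi)\ll_jT(K/T)^j\qquad(j\geq1).
\end{equation}

By \eqref{stationary},
\[
t\,\mathfrak I(\theta)=\int_1^23\xi^2G_1(\xi)\overline{G_2(\xi)}\,e(\rho(\xi))\dd\xi,\qquad\rho(\xi)=\theta\xi^3+\psi_1(\xi)-\psi_2(\xi).
\]
This is always $O(1)$. If $j\in\{1,2,3\}$ and $|\theta|>\theta_j$, then \eqref{psi} shows that $|\rho^{(j)}|\asymp|\theta|$ on $[1,2]$, and that all higher derivatives of $\rho$ are $O(|\theta|)$. Lemma \ref{tests} then bounds the integral by $O(|\theta|^{-1/3})$ for $j=3$, by $O(|\theta|^{-1/2})$ for $j=2$, and by $O(|\theta|^{-2})$ for $j=1$. This proves (1).

In the situation of (2), the two integrals share the same $B$ and the same function $\Psi$. With $\theta=0$ we have
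\[
\rho'(\xi)=B\int_{D_2/t}^{D_1/t}\frac{\partial^2\Psi}{\partial a\,\partial b}\Big(a,\frac{B\xi}t\Big)\dd a.
\]
Put $\Lambda=|B||D_1-D_2|/t$. Then $|\rho'|\asymp\Lambda$ by \eqref{mixed}, and $\rho''\ll\Lambda$. The trivial bound and one integration by parts give $t\,\mathfrak I(0)\ll(1+\Lambda)^{-1}$. Finally, $1+\Lambda\gg1+K|D_1-D_2|/T$, because $K\ll1+|B|$ and $D_1-D_2\ll t$. This proves (2). \qed

\section{Proofs of the corollaries}\label{cors}

\subsection{Proof of Corollary \ref{sharp}}
We may assume that $t$ is large. Take $\triangle=t^{1/2}$, and choose $V$ satisfying \eqref{V} and equal to $1$ on $[1+1/\triangle,2-1/\triangle]$. By Cauchy--Schwarz, \eqref{RS3} and \eqref{RS2}, the sharp sum differs from $\mathscr S(N)$ by
\[
\ll N^{1/2}\bigg(\sum_{r\geq1}\Big(\frac N{r^2\triangle}+\Big(\frac N{r^2}\Big)^{3/5+\varepsilon}\Big)\bigg)^{1/2}\ll Nt^{-1/4}+N^{4/5+\varepsilon}.
\]
This is $O(t^{3/5}N^{3/4+\varepsilon})$ for $N\leq t^{16/5}$, so Theorem \ref{main} gives the claim. \qed

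\subsection{Proof of Corollary \ref{subconvex}}
Take $\varphi(x)=-(\log x)/(2\pi)$. The approximate functional equation \cite[Theorem 5.3]{IK} and a dyadic partition give
\[
L(1/2+it,\pi\otimes f)\ll t^\varepsilon\Big(1+\sup_{1\leq N\leq t^{3+\varepsilon}}N^{-1/2}|\mathscr S(N)|\Big),
\]
with weights $V$ that satisfy \eqref{V} for $\triangle=1$. By Theorem \ref{main}, the right-hand side is $O(t^{3/5+3/4+\varepsilon})=O(t^{27/20+\varepsilon})$. \qed

\appendix

\section{Estimates for exponential integrals}

We use two standard estimates. The first is repeated integration by parts, and the second is van der Corput's lemma \cite[Chapter VIII, \S1.2]{Ste}.

\begin{lemma}\label{tests}
Let $G$ be a smooth function with bounded derivatives, supported in an interval of length $O(1)$. Let $\rho$ be smooth and real on that interval, and let $\Lambda>0$.

{\rm(1)} If $|\rho'|\gg\Lambda$ and $\rho^{(i)}\ll\Lambda$ for $2\leq i\leq k+1$, then $\int G(x)e(\rho(x))\dd x\ll_k\Lambda^{-k}$.

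{\rm(2)} If $|\rho^{(j)}|\gg\Lambda$ for some $j\geq2$, then $\int G(x)e(\rho(x))\dd x\ll_j\Lambda^{-1/j}$.
\end{lemma}

\end{document}
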